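\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.\quad}}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Counting Equilibria of Partial Differential Equations:\\
the Kuramoto--Sivashinsky equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the equilibria of the Kuramoto--Sivashinsky equation
\[
u_t=(u^2)_x-u_{xx}-\nu u_{xxxx},\quad u(t,x)=u(t,x+2\pi)=-u(t,-x).
\]
We prove that for every $\nu>0$ there are at least
$2^{\lfloor\kappa/\sqrt\nu\rfloor}$ uniformly separated equilibria, where
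$\kappa>0$ is an absolute constant. For separated sets this order of growth is
optimal. We also prove that the set of all equilibria is finite, except possibly
for a set of values of $\nu$ which can accumulate only at $0$. The arguments
are topological and use no computer assistance.
\end{abstract}

\section{Introduction}

Rigorous numerics can verify the equilibria of a dissipative partial
differential equation one at a time, or one branch at a time. A finite
computation of this kind does not tell us how many equilibria there are once the
dissipation becomes weak. In this paper we address that question for the
Kuramoto--Sivashinsky equation
\begin{equation}\label{eq:KS}
u_t=-\nu u_{xxxx}-u_{xx}+2uu_x,\qquad u(t,x+2\pi)=u(t,x)=-u(t,-x).
\end{equation}
Zgliczy\'nski and Mischaikow \cite{ZM} combined self-consistent bounds with the
Conley index to prove the existence of up to six equilibria of (\ref{eq:KS}) at
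each of a list of values $\nu\ge0.029$. Our main result covers all values of
the parameter.

\begin{thm}\label{thm:main}
There are constants $\kappa,\eps_0>0$ such that, for every $\nu>0$, equation
(\ref{eq:KS}) has at least
\[
2^{\lfloor\kappa/\sqrt\nu\rfloor}
\]
equilibria, any two of which satisfy $\|u-\hat u\|_{C^0}\ge\eps_0/\sqrt\nu$.
\end{thm}

To put this in context, recall that the results of \cite{ZM} have been extended
to stability \cite{Z1} and to bifurcations \cite{Z2}. Arioli and Koch \cite{AK}
described the whole graph of solutions branching off $u=0$ for $\nu\ge0.05$.
For recent work on validation see \cite{BCZ}, and for existence by global
bifurcation theory see \cite{CGS}. If $u$ is an equilibrium for $\nu$, then
$ku(kx)$ is one for $\nu/k^2$. Rescaling finitely many validated branches
therefore reaches small $\nu$, but it yields only $O(\nu^{-1/2})$ equilibria.
The steady state equation is also known to have symbolic dynamics \cite{W1,W2}.
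This gives many periodic solutions, but their periods cannot be prescribed, and
it is the period that determines $\nu$. To our knowledge, no exponential lower
bound valid at each small $\nu$ has been proved before.

Every equilibrium has norm $O(\nu^{-1/2})$ (Lemma~\ref{lem:apriori}), so the
separation in Theorem~\ref{thm:main} has the largest possible order. The next
result shows that the exponent also has the right order. Its second part uses the
shooting map $\Phi$ of Section~\ref{sec:shoot}. We call an equilibrium
{\em $\eps$-nondegenerate} if
$|\det\partial\Phi/\partial(\gamma,a)|\ge\eps$ there.

\begin{thm}\label{thm:upper}
There is a constant $K$ such that the following hold for $0<\nu<1$ and
$0<\eps\le1$.
\begin{enumerate}
\item[(a)] A set of equilibria with mutual $C^0$ distances at least
$\eps/\sqrt\nu$ has at most $\eps^{-2}e^{K/\sqrt\nu}$ elements.
\item[(b)] There are at most $(1+|\log\eps|)^2e^{K/\sqrt\nu}$
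equilibria which are $\eps$-nondegenerate.
\end{enumerate}
\end{thm}

Thus, if $N_\eps(\nu)$ is the largest size of a set as in (a), then
\[
\log N_\eps(\nu)\asymp\nu^{-1/2}\quad\mbox{as $\nu\to0$, uniformly for }
e^{-1/\sqrt\nu}\le\eps\le\eps_0 .
\]
Our last result concerns the set of all equilibria.

\begin{thm}\label{thm:finite}
There is a set $\mathcal E\subset(0,\infty)$, with no accumulation point in
$(0,\infty)$, such that the number $N(\nu)$ of equilibria of (\ref{eq:KS}) is
finite and locally constant for $\nu\notin\mathcal E$. For $\nu\in\mathcal E$
the equilibria form finitely many points and arcs.
\end{thm}

One would like to know that $N(\nu)$ is finite for every $\nu$ and that
$\log N(\nu)\asymp\nu^{-1/2}$. Theorem~\ref{thm:main} proves the lower half of
this statement in full. We prove the upper half only in the weaker forms given by
Theorems~\ref{thm:upper} and~\ref{thm:finite}. In particular, we do not exclude
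arcs of equilibria at the exceptional values of $\nu$. We also do not compute
$\kappa$.

\section{The Method}

We view an equilibrium as an orbit of a three-dimensional flow which joins a
line of symmetry to itself in a prescribed time. The flow has a parameter
$\gamma$, and for one value of $\gamma$ it has a heteroclinic cycle. Our orbits
travel around this cycle $n$ times, with a choice between a short and a long
pause on each circuit. They then make one last pause of free length, which is
used to obtain the prescribed total time. Finally, $\gamma$ is adjusted so that
the orbit lands on the line of symmetry.

\subsection{A Shooting Problem}\label{sec:shoot}

Set
\[
L=\frac{\pi}{\sqrt\nu},\qquad
u(x)=-\frac1{2\sqrt\nu}\,U\Big(\frac{x}{\sqrt\nu}\Big).
\]
Then $u$ is an equilibrium of (\ref{eq:KS}) if and only if $U(s)$ is an odd,
$2L$-periodic solution of the Michelson equation \cite{M}
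\begin{equation}\label{eq:M}
U'''+U'+\tfrac12U^2=\gamma
\end{equation}
for some constant $\gamma$. Averaging over a period shows that $\gamma>0$ unless
$U=0$.

Write $\bU=(U,U',U'')$, and let $X$ be the corresponding vector field on $\R^3$.
Its flow is reversed by the involution
\[
R(p_1,p_2,p_3)=(-p_1,p_2,-p_3).
\]
For the solution with $\bU(0)=(0,a,0)$ define
\[
\Phi(\gamma,a,L)=(U(L),U''(L)).
\]
This map is real analytic on its open domain. If it vanishes, then $U$ is odd
about both $0$ and $L$, hence $2L$-periodic. The equilibria of (\ref{eq:KS})
therefore correspond bijectively to the zeros of $\Phi(\cdot,\cdot,L)$. We call
$(\gamma,a)$ the {\em data} of the equilibrium.

\subsection{A Heteroclinic Cycle}

For $\gamma>0$ let $b=\sqrt{2\gamma}$, and define $\rho,\omega>0$ by
\[
8\rho^3+2\rho=b,\qquad\omega^2=1+3\rho^2 .
\]
The rest points of $X$ are $P_\pm=(\pm b,0,0)$, and $P_+=RP_-$. The eigenvalues
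at $P_-$ are $2\rho$ and $-\rho\pm i\omega$. We write $\zeta$ for the branch of
the curve $W^u(P_-)$ which leaves $P_-$ with $U>-b$.

Let
\[
\rho_0=\sqrt{11/76},\qquad\alpha=\tfrac{120}{11}\rho_0^3,\qquad
\gamma_0=2\alpha^2=\tfrac{4950}{6859}.
\]
At $\gamma=\gamma_0$ we have $\rho=\rho_0$, and we denote the value of $\omega$
by $\omega_0$. Direct substitution verifies the solution of Kuramoto and Tsuzuki
\cite{KT},
\begin{equation}\label{eq:KT}
U_0(s)=\alpha(11\tau^3-9\tau),\qquad\tau=\tanh\rho_0s .
\end{equation}
Its orbit is $\zeta$, and it runs from $P_-$ to $P_+$. At $s=0$ it crosses the
plane $\Sigma=\{p_1=0\}$ transversally at $(0,a_0,0)$, where
$a_0=-9\alpha\rho_0$.

The cycle is closed by the following theorem of Ib\'a\~nez and Rodr\'iguez
\cite{IR}; see also the introduction of \cite{BIR}. In those papers the
parameter is $c=\sqrt\gamma$, and $c_k=15\sqrt{22/19^3}=\sqrt{\gamma_0}$. This is
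the only result on the global dynamics of (\ref{eq:M}) that we quote.

\begin{thm}[\cite{IR}]\label{thm:IR}
For $\gamma=\gamma_0$ the surfaces $W^u(P_+)$ and $W^s(P_-)$ intersect
topologically transversally along an orbit $\xi$. That is, in a cross-section to
$\xi$, the local curve of $W^u(P_+)$ has points on both sides of the local curve
of $W^s(P_-)$, arbitrarily close to $\xi$.
\end{thm}

\subsection{A Planar Lemma}

The final adjustment of $\gamma$ rests on a standard consequence of the
Poincar\'e--Miranda theorem.

\begin{lem}\label{lem:planar}
Let $Q$ be a closed rectangle, and let $Z\subset Q$ be a compact set which meets
every path in $Q$ from the bottom edge to the top edge. Let $f:Z\to\R$ be
continuous, with $f\le0$ at the points of $Z$ on one vertical edge and $f\ge0$ at
those on the other. Then $f$ has a zero.
\end{lem}

\proof Let $f_1=-{\rm dist}(\cdot,Z)$ on the components of $Q\setminus Z$ which
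meet the bottom edge, and let $f_1={\rm dist}(\cdot,Z)$ elsewhere. Then $f_1$ is
continuous, nonpositive on the bottom edge and nonnegative on the top edge. By
Tietze's theorem, extend $f$ first to the vertical edges, preserving the signs,
and then to $Q$. The Poincar\'e--Miranda theorem gives a common zero of $f_1$ and
$f$, and this point lies in $Z$.
\eproof

\subsection{Remarks on Related Work}

Cycles of the above type were studied by Bykov \cite{B}. The shift dynamics near
them is well understood, including the reversible case; see \cite{LTW,KLW}. For
(\ref{eq:M}) with $\gamma=1$, Troy \cite{T} found two odd periodic solutions, and
Wilczak \cite{W1,W2} gave computer assisted proofs of symbolic dynamics. Dong and
Lan \cite{DL} classified periodic solutions numerically. Our treatment of the
horseshoe uses the ``stretching along paths'' technique of Papini and Zanolin
\cite{PZ}. The additional point is that every itinerary is realized by an odd
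solution of every sufficiently large period.

Uniform bounds for steady states go back to Michelson \cite{M}. The generic
splitting of the connection (\ref{eq:KT}) was established in \cite{BIR}. We give
short direct proofs of the versions we need. The proof of
Theorem~\ref{thm:upper}(b) is a polynomial approximation argument in the manner
of Yomdin \cite{Y}.

Generic finiteness theorems such as that of Foias and Temam \cite{FT} apply
Sard's theorem to a variable forcing term. Equation (\ref{eq:KS}) has no such
term. We use instead a conservation law for families of periodic orbits
(Lemma~\ref{lem:energy}), which is analogous to the period--energy relation of
Hamiltonian mechanics \cite{G}.

\section{Estimates for the Steady State Equation}

Throughout, $C$ and $c$ denote positive constants which may change from line to
line.

\subsection{Apriori Bounds}

\begin{lem}\label{lem:apriori}
There is an absolute constant $C$ such that every odd $2L$-periodic solution of
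(\ref{eq:M}) satisfies $0\le\gamma\le C$ and $|U^{(j)}|\le C$ for $0\le j\le4$.
If $U\ne0$, then $L\ge\pi$.
\end{lem}

\proof Put $\lambda=(1+\gamma)^{1/6}$ and $V(s)=\lambda^{-3}U(s/\lambda)$. Then
\[
V'''+\lambda^{-2}V'+\tfrac12V^2=\gamma\lambda^{-6}\in[0,1].
\]
Let $\chi$ be any translate of the sixth power of a fixed bump function, so that
$|\chi'|+|\chi'''|\le C\chi^{1/2}$. Multiplying by $\chi$ and integrating by
parts gives
\[
\int V^2\chi\le C+C\Big(\int V^2\chi\Big)^{1/2}.
\]
Hence $\int V^2\le C$ on every unit interval. On such an interval the equation
and the interpolation inequality $\int|V'|\le\frac12\int|V'''|+C\int|V|$ give
$\int|V'''|\le C$. So $V$, $V'$ and $V''$ are bounded by an absolute constant. In
particular,
\begin{equation}\label{eq:slope}
\|U'\|_\infty\le C(1+\gamma)^{2/3}.
\end{equation}

It remains to bound $\gamma$ when $U\ne0$. Multiply (\ref{eq:M}) by $U'$ and by
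$U'^2$, and multiply its derivative by $UU'$. Integration over a period gives
\begin{align*}
\int U''^2&=\int U'^2,\\
\gamma\int U'^2&=\tfrac12\int U^2U'^2+\int U'^3-2\int U'U''^2,\\
\int U^2U'^2&=\tfrac12\int U'^3-\tfrac52\int U'U''^2 .
\end{align*}
Therefore
\[
\gamma\int U'^2=\tfrac54\int U'^3-\tfrac{13}4\int U'U''^2
\le\tfrac92\|U'\|_\infty\int U'^2 .
\]
Together with (\ref{eq:slope}) this bounds $\gamma$. The bounds on $U,U',U''$
follow, and the equation gives those on $U'''$ and $U''''$. The first identity
and Wirtinger's inequality give $L\ge\pi$.
\eproof

\subsection{Passing a Rest Point}

Let $\gamma$ vary in a small neighborhood of a given positive value. Near $P_-$
choose coordinates $(w,h)\in\C\times\R$, smooth in $\gamma$, in which the local
stable and unstable manifolds are $\{h=0\}$ and $\{w=0\}$, with $h>0$ on $\zeta$,
and
\begin{equation}\label{eq:local}
\begin{aligned}
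w'&=(-\rho+i\omega)w+O\big(|w|(|w|+|h|)\big),\\
h'&=2\rho h+O\big(|h|(|w|+|h|)\big).
\end{aligned}
\end{equation}
Fix a small $\delta>0$ and set
\[
B=\{|w|\le\delta,\ |h|\le\delta\},\qquad
S=B\cap\{|w|=\delta\},\qquad D=B\cap\{h=\delta\}.
\]
We identify a point of $D$ with its coordinate $w$.

\begin{lem}\label{lem:passage}
An orbit which enters $B$ at $(w_{\rm in},h_{\rm in})\in S$ with $h_{\rm in}>0$
leaves it at a point $w_{\rm out}\in D$ after a time $\sigma$. This defines a
homeomorphism from $S\cap\{h>0\}$ onto $D\setminus\{0\}$, which depends
continuously on $\gamma$. Moreover,
\[
h_{\rm in}=e^{-2\rho\sigma+O(1)},\qquad
|w_{\rm out}|=e^{-\rho\sigma+O(1)},\qquad
\arg w_{\rm out}-\arg w_{\rm in}=\omega\sigma+O(1),
\]
where the argument is continued along the orbit and the error terms are uniform.
\end{lem}

\proof For small $\delta$ we have $(\log|w|)'\le-\rho/2$ and
$(\log|h|)'\ge\rho$ in $B$. This gives the first assertions. It also shows that
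$\int(|w|+|h|)\,ds\le C$ along every orbit segment in $B$. Now integrate the
equations for $\log w$ and $\log h$ given by (\ref{eq:local}).
\eproof

We call $\sigma$ the {\em passage time} of the entry point.

\subsection{Splitting of the Explicit Connection}

Let $\gamma$ be close to $\gamma_0$. Following orbits along (\ref{eq:KT}) defines
a diffeomorphism $G_\gamma$ from a neighborhood of $0$ in $D$ onto a neighborhood
of $(0,a_0,0)$ in $\Sigma$. This map and its transit time $g>0$ are smooth in
$(\gamma,w)$. Let $\mu(\gamma)$ be the third coordinate of $G_\gamma(0)$. Then
$\mu(\gamma_0)=0$.

\begin{lem}\label{lem:split}
$\mu'(\gamma_0)\ne0$.
\end{lem}

\proof Let $\cL f=f'''+f'+U_0f$. Differentiate, at $\gamma=\gamma_0$, the
solution of (\ref{eq:M}) which starts at $G_\gamma(0)$. The result is a function
$v$ with
\[
\cL v=1,\qquad v(0)=0,\qquad v''(0)=\mu'(\gamma_0).
\]
Since these solutions lie on $W^u(P_-)$, the function $v$ and its derivatives
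are bounded on $(-\infty,0]$. Suppose that $\mu'(\gamma_0)=0$. Then $v$ is odd by
uniqueness, so it is bounded on $\R$, as are its derivatives.

Consider the adjoint equation $\psi'''+\psi'-U_0\psi=0$. Its limiting
characteristic roots at $+\infty$ are $2\rho_0$ and $-\rho_0\pm i\omega_0$. It
therefore has a two-dimensional space of solutions which decay exponentially at
$+\infty$. Choose one with $\psi\ne0$ and $\psi'(0)=0$. By uniqueness $\psi$ is
even, so it decays at both ends. Thus $\int_\R\psi\,\cL f\,ds=0$ whenever $f$ and
its derivatives grow at most polynomially.

Let $m_j=\int_\R\psi\,\tau^j\,ds$. The choice $f=v$ gives $m_0=0$. With
$\mathcal D=(1-\tau^2)\,d/d\tau$ we have
\[
11\rho_0^{-3}\cL=11\mathcal D^3+76\mathcal D+120(11\tau^3-9\tau).
\]
This formula and (\ref{eq:M}) give
\begin{align*}
11\rho_0^{-3}\cL\tau&=1254\tau^4-1068\tau^2+54,\\
\cL(sU_0'+3U_0)&=6\gamma_0-2U_0'
=6\gamma_0+2\alpha\rho_0(33\tau^4-42\tau^2+9).
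\end{align*}
Hence $1254m_4=1068m_2$ and $33m_4=42m_2$, which forces $m_2=m_4=0$.

For odd $n\ge3$, the function $11\rho_0^{-3}\cL\tau^n$ is an even polynomial in
$\tau$ of degree $n+3$, with leading coefficient
\[
11\big(120-n(n+1)(n+2)\big)\ne0 .
\]
By induction all the even moments $m_j$ vanish. The odd ones vanish by symmetry.
The Weierstrass approximation theorem now gives $\psi=0$, a contradiction.
\eproof

\subsection{One Circuit of the Cycle}

Consider an orbit starting at a point of $S$ with small $h>0$. It passes through
the following stages, of which the second and third use reversibility.
\begin{enumerate}
\item It crosses $B$ in time $\sigma$ and leaves at $w\in D$.
\item It reaches $\Sigma$ at $G_\gamma(w)$, and then reaches $RD$ at the point
$R\tilde w$, where $\tilde w=G_\gamma^{-1}RG_\gamma(w)$.
\item If $\tilde w\ne0$, it crosses $RB$ and leaves at $R\tilde p$. Here
$\tilde p=(\delta e^{i\theta},\tilde h)\in S$ is the point whose passage through
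$B$ ends at $\tilde w$. We denote its passage time by $\tilde\sigma$.
\item If $R\tilde p$ is close to $\xi$, the orbit follows $\xi$ back to $S$,
arriving at a point $F_\gamma(\theta,\tilde h)$.
\end{enumerate}
An orbit starting at $(0,a,0)$, with $a$ close to $a_0$, joins this scheme in
the middle of stage 2, with $\tilde w=G_\gamma^{-1}(0,a,0)$.

By Theorem~\ref{thm:IR}, the $h$-coordinate of $F_{\gamma_0}(\theta,0)$ takes
both signs arbitrarily near the angle corresponding to $\xi$. By continuity there
are a compact interval $I$ of length less than $1$ and a number
$\eta\in(0,\delta)$ with the following properties. For $\gamma$ close to
$\gamma_0$, $\theta\in I$ and $0\le\tilde h\le\eta$:
\begin{description}
\item[F1] $F_\gamma(\theta,\tilde h)$ and its transit time are defined and
continuous. The point lies in a fixed set $S'\subset S$, obtained by restricting
$\arg w$ to a closed interval of length $1$.
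\item[F2] The $h$-coordinate of $F_\gamma(\theta,\tilde h)$ is at least $\eta$
when $\theta$ is one endpoint of $I$, and at most $-\eta$ when $\theta$ is the
other.
\end{description}
The condition $\theta\in I$ is always understood modulo $2\pi$. Given
$\Delta,\sigma_0>0$, set
\[
J_0=[\sigma_0,\sigma_0+\Delta],\qquad
J_1=[\sigma_0+2\Delta,\sigma_0+3\Delta],\qquad
\eps_1=e^{-2\rho_0(\sigma_0+3\Delta)} .
\]

\begin{lem}\label{lem:stretch}
If $\Delta$ and $\sigma_0$ are large enough, the following holds. Consider a
continuous path of pairs $(\gamma,p)$, with $|\gamma-\gamma_0|\le\eps_1$, of one
of two kinds:
\begin{enumerate}
\item[(i)] $p\in S'$ has $h>0$, and its passage time $\sigma$ stays in $J_k$ and
runs from one end of $J_k$ to the other, where $k\in\{0,1\}$;
\item[(ii)] $p=(0,a_0+e^{-\rho_0\sigma},0)$, where $\sigma$ stays in $J_0$ and
runs from one end of $J_0$ to the other.
\end{enumerate}
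At every such pair $(\gamma,p)$ we have $\tilde w\ne0$ and $\tilde h\le\eta$.
Moreover, there is a subpath on which $\theta\in I$ and on which the
$h$-coordinate of $F_\gamma(\theta,\tilde h)$ takes both values $\eta$ and
$-\eta$.
\end{lem}

\proof All constants below are independent of $\Delta$ and $\sigma_0$. By the
choice of $\eps_1$ we have $\rho\sigma=\rho_0\sigma+O(1)$,
$\omega\sigma=\omega_0\sigma+O(1)$ and $\eps_1\le e^{-2\rho_0\sigma}$.

In case (i), Lemma~\ref{lem:passage} gives $|w|=e^{-\rho_0\sigma+O(1)}$. Hence
$\eps_1=O(|w|^2)$ and
\[
\tilde w=Mw+O(|w|^2),
\]
where $M$ is the derivative of $G_{\gamma_0}^{-1}RG_{\gamma_0}$ at $0$. Since $R$
acts on $\Sigma$ as a reflection, $\det M=-1$. For large $\sigma_0$ we conclude
that $|\tilde w|\asymp|w|$, and that $\arg\tilde w+\arg w$ has bounded
oscillation along the path. Here and below we use continuous determinations of
the arguments.

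Lemma~\ref{lem:passage} now gives $\tilde\sigma=\sigma+O(1)$, so that
$\tilde h\le\eta$ for large $\sigma_0$. Since $p\in S'$, it also shows that
\[
\arg w-\omega_0\sigma\qquad\mbox{and}\qquad\theta-\arg\tilde w+\omega_0\sigma
\]
have bounded oscillation. Therefore $\theta+2\omega_0\sigma$ has oscillation at
most $C$.

In case (ii), $\tilde w=e^{-\rho_0\sigma}w_1+O(e^{-2\rho_0\sigma})$ for a fixed
$w_1\ne0$. Again $\tilde\sigma=\sigma+O(1)$ and $\tilde h\le\eta$. This time
$\arg\tilde w$ has bounded oscillation, so $\theta+\omega_0\sigma$ has
oscillation at most $C$.

Choose $\Delta$ with $\omega_0\Delta>C+4\pi$. In both cases $\theta$ varies by
more than $4\pi$. On some subpath it therefore runs through $I$ from one end to
the other, and {\bf F2} applies.
\eproof

\section{Counting the Equilibria}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $\Delta$ and $\sigma_0$ as in Lemma~\ref{lem:stretch}. Increasing $\sigma_0$,
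we may assume that points of $S$ with $h=\eta$ have passage time less than
$\sigma_0$. By Lemma~\ref{lem:split} we may also assume that
$\mu(\gamma_0-\eps_1)$ and $\mu(\gamma_0+\eps_1)$ are nonzero and have opposite
signs. Choose $\sigma_*\ge\sigma_0$ so large that
\begin{equation}\label{eq:sign}
\begin{array}{l}
\mbox{if $\gamma=\gamma_0\pm\eps_1$ and a passage through $B$ of time
$\sigma\ge\sigma_*$ ends at $w\in D$,}\\
\mbox{then the third coordinate of $G_\gamma(w)$ has the sign of $\mu(\gamma)$.}
\end{array}
\end{equation}
None of these choices depends on $L$.

\medskip\noindent{\em Step 1: itineraries.}
For $k=0,1$ let $\cK_k$ be the set of pairs $(\gamma,p)$ such that
$|\gamma-\gamma_0|\le\eps_1$, the point $p\in S'$ has $h>0$ and passage time in
$J_k$, and the ensuing angle $\theta$ lies in $I$. The sets $\cK_0$ and $\cK_1$
are compact and disjoint. On their union the return point
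$F_\gamma(\theta,\tilde h)\in S'$ and the time needed to reach it are continuous.

Consider the rectangle
\[
Q=[\gamma_0-\eps_1,\gamma_0+\eps_1]\times J_0,
\]
with $\gamma$ as the horizontal coordinate. To $(\gamma,\sigma)\in Q$ we attach
the orbit with $\bU(0)=(0,a_0+e^{-\rho_0\sigma},0)$. Let $Q_\emptyset\subset Q$
be the compact set on which the first angle $\theta$ lies in $I$. On
$Q_\emptyset$ the orbit arrives at a point $p_1\in S'$ at a time $t_1$.

For a word $j=(j_1,\dots,j_n)\in\{0,1\}^n$ define inductively
\[
Q_{j_1\dots j_i}=\{q\in Q_{j_1\dots j_{i-1}}\mid(\gamma,p_i)\in\cK_{j_i}\},
\]
and on this set let $p_{i+1}\in S'$ be the return point and $t_{i+1}$ the time of
arrival there. All these sets are compact, and all these functions are
continuous. There is a constant $C_1$, independent of $n$ and $j$, which bounds
$t_1$, all differences $t_{i+1}-t_i$, and the transit time $g$.

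We claim that
\begin{equation}\label{eq:claim}
\begin{array}{l}
\mbox{every path in $Q$ from the bottom to the top has a subpath in $Q_j$}\\
\mbox{on which the $h$-coordinate of $p_{n+1}$ takes both values $\pm\eta$.}
\end{array}
\end{equation}
For the empty word this is case (ii) of Lemma~\ref{lem:stretch}. Suppose it holds
for $j$. The subpath then contains a half-open piece on which $h$ starts at
$\eta$, stays positive, and tends to $0$. On this piece the passage time
$\sigma_{n+1}$ of $p_{n+1}$ is continuous, starts below $\sigma_0$, and tends to
$\infty$. It therefore runs through each of $J_0$ and $J_1$. Case (i) of
Lemma~\ref{lem:stretch} gives (\ref{eq:claim}) for both extensions of $j$ by one
letter.

\medskip\noindent{\em Step 2: the prescribed length.}
Let $L$ be large, let
\[
n=\Big\lfloor\frac{L-\sigma_*}{C_1}\Big\rfloor-2,
\]
and fix $j\in\{0,1\}^n$. Consider the points of $Q_j$ at which $p_{n+1}$ has
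$h>0$ and $\sigma_{n+1}\ge\sigma_*$. Their orbits cross $B$ once more and reach
$\Sigma$ at the time
\[
T=t_{n+1}+\sigma_{n+1}+g .
\]
Let $Z_j$ be the set of those points at which $T=L$. It is compact, because
$\sigma_*\le\sigma_{n+1}\le L$ on it.

By (\ref{eq:claim}), every path from the bottom to the top of $Q$ contains a
half-open piece in $Q_j$ on which $\sigma_{n+1}$ starts at $\sigma_*$, stays at
least $\sigma_*$, and tends to $\infty$. At the start of this piece,
\[
T\le(n+2)C_1+\sigma_*\le L,
\]
and along it $T\to\infty$. So the path meets $Z_j$.

On $Z_j$ we have $U(L)=0$, and $U''(L)$ is a continuous function. By
(\ref{eq:sign}) it has opposite signs on the two vertical edges of $Q$.
Lemma~\ref{lem:planar} gives a point of $Z_j$ at which $U''(L)=0$. This point is
a zero of $\Phi(\cdot,\cdot,L)$, so we have one equilibrium for each of the $2^n$
words.

\medskip\noindent{\em Step 3: separation.}
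Let $U$ and $\hat U$ be the solutions obtained from the words $j$ and
$\hat\jmath$, and put
\[
d=|\gamma-\hat\gamma|+\sup_s|\bU(s)-\hat{\bU}(s)| .
\]
We show that $j=\hat\jmath$ if $d$ is below a threshold independent of $L$.

There is a fixed $t_*>0$ such that, along $\bU$, the function $|w|-\delta$ has
derivative at most $-c$ on $[t_i-t_*,t_i+t_*]$. It vanishes at $t_i$ and is
$O(d)$ at $\hat t_i$ if $\hat t_i$ lies in this interval. Hence
\begin{equation}\label{eq:sync}
|t_i-\hat t_i|\le t_*\quad\Longrightarrow\quad|t_i-\hat t_i|\le C_2d ,
\end{equation}
with $C_2$ independent of $i$. For small $d$ the hypothesis of (\ref{eq:sync})
holds at $i=1$, by uniform continuity on $Q_\emptyset$.

Suppose it holds at some $i\le n$. Then $(\gamma,p_i)$ and
$(\hat\gamma,\hat p_i)$ are $O(d)$ apart. For small $d$ they lie in the same set
$\cK_k$, so $j_i=\hat\jmath_i$. By uniform continuity on $\cK_k$, their return
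times differ by at most $t_*/2$. Thus
$|t_{i+1}-\hat t_{i+1}|\le C_2d+t_*/2\le t_*$, which completes the induction.

Different words therefore give $d\ge c$. On the other hand, (\ref{eq:M}),
Lemma~\ref{lem:apriori} and the Landau--Kolmogorov inequality give
$d\le C\|U-\hat U\|_{C^0}^{1/4}$. So $\|U-\hat U\|_{C^0}\ge2\eps_0$ for a fixed
$\eps_0>0$, that is, $\|u-\hat u\|_{C^0}\ge\eps_0/\sqrt\nu$.

For $L$ larger than some $L_0$ we have $n\ge L/(2C_1)$. Choose $\kappa>0$ with
$\kappa\le\pi/(2C_1)$ and $\kappa L_0<\pi$. Then the theorem holds for $L>L_0$ by
the construction. For $L\le L_0$ it asks only for one equilibrium, and $u=0$ is
one.
\eproof

\subsection{Proof of Theorem~\ref{thm:upper}}

Here $L>\pi$. By Lemma~\ref{lem:apriori} the data of all equilibria lie in a
fixed square. That lemma and Gronwall's inequality also give an absolute constant
$C_0$ with the following property. If real or complex data lie within distance
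$r\le e^{-C_0L}$ of the data of an equilibrium, then the two solutions $\bU$
stay within distance $re^{C_0L}$ of each other on $[0,L]$.

For a set as in (a), the data are therefore $\eps e^{-C_0L}$-separated. There are
at most $C\eps^{-2}e^{2C_0L}$ such points in the square, which proves (a).

For (b), let $r=e^{-C_0L}/8$. Cover the data of all equilibria by at most
$Ce^{2C_0L}$ discs of radius $r$, each centered at the data of an equilibrium.
Rescale one of these discs to the unit disc. Then $\Phi(\cdot,\cdot,L)$ is
holomorphic and bounded by $1$ on the polydisc of radius $4$. Its Taylor
polynomial of degree $m$ approximates it within $C2^{-m}$ in the $C^1$ norm on
the disc of radius $3/2$.

At an $\eps$-nondegenerate zero in the unit disc, the rescaled Jacobian is at
least $\eps'=\eps r^2$. The inverse of the derivative there has norm at most
$C/\eps'$, and the second derivatives are bounded. By the inverse function
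theorem these zeros are $c\eps'$-separated, and if $2^{-m}\le c\eps'^2$ they
continue to distinct nondegenerate zeros of the Taylor polynomial. B\'ezout's
theorem bounds their number by $m^2$. We may take $m\le C(L+|\log\eps|)$, and
summing over the discs proves (b).
\eproof

\section{Finiteness of the Set of Equilibria}

Let $\cZ=\{(\gamma,a,L)\mid L>0,\ \Phi(\gamma,a,L)=0\}$. The main task is to show
that $\cZ$ contains no surface.

At a point of $\cZ$ with $\gamma>0$ we have
\[
\partial_L\Phi=\big(U'(L),\gamma-U'(L)\big)\ne0 .
\]
By the implicit function theorem, near such a point $\cZ$ has the form
\begin{equation}\label{eq:graph}
L=T(\gamma,a),\qquad\varphi(\gamma,a)=0,
\end{equation}
with $T$ and $\varphi$ analytic. Call the point {\em flat} if $\varphi$ vanishes
identically near it. By the identity theorem, the flat points form an open and
closed subset of $\cZ\cap\{\gamma>0\}$.

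\begin{lem}\label{lem:energy}
Near a flat point, the quantity $E=\int_0^{T(\gamma,a)}U'^2\,ds$ does not depend
on $a$.
\end{lem}

\proof Let $v=\partial_aU$ and
$\mathcal W(s)=\det(\bU',\partial_a\bU,\partial_\gamma\bU)$. The three columns
solve the variational equation, whose matrix has trace zero, except that the last
column has the forcing term $(0,0,1)$. Hence
\[
\mathcal W'=U'v'-U''v .
\]
We have $\mathcal W(0)=0$, since $\partial_\gamma\bU(0)=0$. At $s=T$ the point
$\bU$ lies on the $p_2$-axis for all nearby $(\gamma,a)$. So the vectors
$\partial_a\bU+T_a\bU'$ and $\partial_\gamma\bU+T_\gamma\bU'$ are both parallel
to this axis. It follows that $\mathcal W(T)=0$ and $v(T)=-T_aU'(T)$. Integrating
by parts and using $v(0)=0$, we obtain
\[
0=\int_0^T(U'v'-U''v)\,ds=2\int_0^TU'v'\,ds+T_aU'(T)^2=\partial_aE .
\]
\eproof

\begin{prop}\label{prop:noflat}
$\cZ$ has no flat points.
\end{prop}

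\proof Suppose that $(\gamma,a_1,L_1)$ is flat, and keep $\gamma$ fixed. Continue
$T(a)$ analytically, through flat points, to a maximal interval $[a_1,a_*)$. By
Lemma~\ref{lem:apriori}, $a_*$ is finite and $T\ge\pi$. Moreover
\[
T(a)\to\infty\quad\mbox{as }a\to a_* .
\]
Otherwise the points $(\gamma,a,T(a))$ would accumulate at a point of $\cZ$ with
$a=a_*$. That point would be flat, and the continuation would extend past $a_*$.

We thus have a continuous family of closed orbits $\Gamma_a$, traversed in time
$2T(a)$. They lie in a compact invariant set $\Omega$, namely the closure of
their union. By Lemma~\ref{lem:energy} they all satisfy $\int_0^{2T}U'^2=2E$ with
the same $E$.

\medskip\noindent{\em Step 1: consequences of the constancy of $E$.}
Let $\mathcal N$ be an open neighborhood of $\{P_-,P_+\}$. By compactness,
$\int_0^1U'^2\ge c$ for every orbit starting in $\Omega\setminus\mathcal N$.
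Integrating over the starting time shows that
\begin{equation}\label{eq:time}
\mbox{$\Gamma_a$ spends time at most $2E/c$ outside $\mathcal N$ in $[0,2T(a)]$.}
\end{equation}
Let $\Omega_*\subset\Omega$ be the invariant set of limit points of $\Gamma_a$ as
$a\to a_*$. Since $T(a)\to\infty$, every orbit in $\Omega_*$ satisfies
$\int_\R U'^2\le2E$. Its $\omega$-limit set is therefore a connected set of rest
points, so the orbit converges to $P_-$ or to $P_+$.

\medskip\noindent{\em Step 2: the branch $\zeta$ joins $P_-$ to $P_+$.}
Let $\zeta^-$ be the other branch of $W^u(P_-)$. Put $V=U+b$ and
$\ell=V''+2\rho V'+(1+4\rho^2)V$. Equation (\ref{eq:M}) becomes
\[
\ell'=2\rho\ell-\tfrac12V^2 .
\]
On $\zeta^-$ we have $\ell<0$ near $P_-$. So either $\ell\to-\infty$ or the
solution blows up in finite time. In both cases $\zeta^-$ eventually leaves every
compact set.

The orbit through $(0,a_*,0)$ lies in $\Omega_*$. Suppose first that it converges
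to $P_+$. By symmetry it is then a bounded orbit in $W^u(P_-)$, so it equals
$\zeta$, as required.

Suppose instead that it converges to $P_-$. For $a$ near $a_*$, the orbit
$\Gamma_a$ enters $B$ at a point of $S$ which depends continuously on $a$ and
converges to a point with $h=0$. A closed orbit cannot lie in $W^s(P_-)$, so $h$
has a constant sign. The corresponding branch of $W^u(P_-)$ lies in $\Omega_*$.
It is bounded, so it is $\zeta$, and $h>0$. By Lemma~\ref{lem:passage} the exit
points $w(a)\in D$ satisfy
\[
w(a)\to0,\qquad\arg w(a)\to\infty .
\]
If $\zeta$ converged to $P_-$, then $W^s(P_-)\cap D$ would contain a smooth arc
through $0$. The spiral $w(a)$ would meet this arc, and some $\Gamma_a$ would lie
in $W^s(P_-)$, which is impossible. By Step 1, $\zeta$ converges to $P_+$.

\medskip\noindent{\em Step 3: a winding number.}
The branches of $W^s(P_+)$ are $R\zeta$ and $R\zeta^-$, and the latter is
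unbounded. So Step 2 gives $\zeta=R\zeta$, and
\[
\Lambda=\zeta^-\cup\{P_-\}\cup\zeta\cup\{P_+\}\cup R\zeta^-
\]
is a smooth, properly embedded line. It is invariant under the flow and disjoint
from every $\Gamma_a$. The map $R$ sends $\Lambda$ to itself and reverses its
direction.

Take tubular coordinates $(z,t)\in\C\times\R$ around $\Lambda=\{z=0\}$, and let
$\vartheta=\arg z$. By invariance,
\[
z'=A(t)z+O(|z|^2)
\]
locally uniformly in $t$, where $A(t)$ is real-linear. Thus $\vartheta'$ is
locally bounded near $\Lambda$. At $P_\pm$ the map $A$ has nonreal eigenvalues.
Near each of these points $\vartheta'$ therefore has one sign and is bounded away
from zero.

The two signs agree. Indeed, $R$ preserves the orientation of $\R^3$ and reverses
$\Lambda$, so it reverses the sense of rotation about $\Lambda$; and it also
reverses time. We may assume that both signs are positive.

Let $\chi$ be a smooth cutoff supported in the tube and equal to $1$ near
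$\Lambda$. The form $d\chi\wedge d\vartheta$ is smooth and closed on $\R^3$, so it
equals $d\beta$ for a smooth $1$-form $\beta$. Then
\[
\Theta=\chi\,d\vartheta-\beta
\]
is closed on $\R^3\setminus\Lambda$. Consequently
$\int_0^{2T(a)}\Theta(X)\,ds$, taken along $\Gamma_a$, does not depend on $a$.

On the other hand, $\Theta(X)$ is bounded on $\Omega\setminus\Lambda$. Since
$\beta(X)$ vanishes at $P_\pm$, we also have $\Theta(X)\ge c>0$ on
$\mathcal N\setminus\Lambda$ for a small neighborhood $\mathcal N$ of the two rest
points. By (\ref{eq:time}),
\[
\int_0^{2T(a)}\Theta(X)\,ds\ge2c\,T(a)-C\longrightarrow\infty ,
\]
which is a contradiction.
\eproof

\noindent{\bf Proof of Theorem~\ref{thm:finite}.\quad}
Fix $0<L_1<L_2$. By Lemma~\ref{lem:apriori}, the set
$\cZ\cap\{L_1\le L\le L_2\}$ is a compact semianalytic set. It is therefore
definable in the o-minimal structure $\R_{\rm an}$, and it has a decomposition
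into finitely many $C^1$ cells, with $L$ as the first coordinate \cite{DM}.

The set $\cZ\cap\{\gamma\le0\}$ is the line $\gamma=a=0$. So a cell of dimension
at least two would contain a point with $\gamma>0$, and by (\ref{eq:graph}) this
point would be flat. Proposition~\ref{prop:noflat} excludes this.

Every cell is thus a point, an arc on which $L$ is constant, or a graph over an
open interval of values of $L$. Outside finitely many values of
$L\in[L_1,L_2]$, the number of points of $\cZ$ over $L$ is therefore finite and
locally constant. Over each of the remaining values there are finitely many
points and arcs. Since $\nu=(\pi/L)^2$ and the interval $[L_1,L_2]$ is arbitrary,
the theorem follows.
\eproof

\end{document}
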